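\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\thk}{th}
\DeclareMathOperator{\bit}{bit}
\def\BC{\mathbb C}\def\BN{\mathbb N}\def\BR{\mathbb R}\def\BZ{\mathbb Z}
\def\ve{\varepsilon}

\title{Trace Polynomials of Random Words Are Dense}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Fricke trace polynomial of a random word of length $n$ in the free group of rank two has $\Theta(n^3)$ terms and total bit size $\Theta(n^4)$, with probability exponentially close to $1$. This closes the gap left by Kapovich's lower bounds $\Omega(n^2)$ and $\Omega(n^3)$. More generally, we determine the families of words whose trace polynomials have cubically many terms. They are those with Newton polytopes of cubic volume, and they can be recognized by counting short subwords.

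The proofs use a zero-free region, common to all words, around a vertex of the Newton polytope. For a random reduced word we also find the signs of all coefficients within a distance of order $n$ from this vertex.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{How large is a trace polynomial?}

Let $F_2$ be the free group on $a,b$. For every $w\in F_2$ there is a unique $f_w\in\BZ[x,y,z]$, the {\bf trace polynomial} of $w$, such that
\[
\tr w(A,B)=f_w(\tr A,\tr B,\tr AB)\qquad\text{for all } A,B\in SL_2(\BC),
\]
see \cite{FK,Ho}. Write $\#f$ for the number of non-zero coefficients of $f$, and $\bit(f)$ for the sum of their binary lengths. If $w$ has length $n$, then $f_w$ has degree $O(n)$ and coefficients of size $e^{O(n)}$. Thus $\#f_w=O(n^3)$ and $\bit(f_w)=O(n^4)$.

Lower bounds require control of cancellation, since the trace identities produce terms of both signs. Kapovich \cite{Ka} proved that the top homogeneous part of $f_w$ is a monomial with coefficient $\pm1$. He also showed that a random word satisfies $\#f_w=\Omega(n^2)$ and $\bit(f_w)=\Omega(n^3)$, and gave an algorithm which expands $f_w$ in time $O(n^5)$. His lower bounds come from explicit coefficient slices, and a single slice has only $O(n^2)$ terms. We find the true orders of growth.

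\subsection{Random words}

We use the three models of \cite{Ka}. A random {\bf positive} word has independent letters, equal to $a$ or $b$ with fixed non-zero probabilities. A random {\bf reduced} (respectively {\bf cyclically reduced}) word is uniformly distributed among all such words of length $n$.

\begin{thm}[Part of Theorem \ref{thmRandom}]\label{thm1}
In each of the three models there are $c,C>0$ such that a random word $w$ of length $n$ satisfies
\[
cn^3\le \#f_w\le Cn^3,\qquad cn^4\le \bit(f_w)\le Cn^4
\]
with probability at least $1-Ce^{-cn}$.
\end{thm}

Standard fast arithmetic expands $f_w$ in time $O(n^4\log n)$, see Proposition \ref{rAlg}. Hence Theorem \ref{thm1} determines the generic complexity of this problem up to a logarithmic factor.

\subsection{Thick words}

Theorem \ref{thm1} follows from a deterministic criterion. In Section \ref{secCode} we define an integer $\thk(w)$, the {\bf thickness} of $w$, by counting short subwords. Informally, the thickness is small compared to the length only when most of $w$ consists of long powers of the words in one of the six pairs
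\[
\{a,b\},\quad \{a,ab\},\quad \{b,ab\},\quad \{ab,ab^{-1}\},\quad \{b,a^2b\},\quad \{a,ab^2\}.
\]

\begin{thm}[See Theorem \ref{thmMain}]\label{thm2}
Let $w$ run through a sequence in $F_2$ whose cyclically reduced lengths $n$ tend to infinity. The following are equivalent.
\begin{enumerate}
\item $\thk(w)=\Omega(n)$.
\item The Newton polytope of $f_w$ has volume $\Omega(n^3)$.
\item $\#f_w=\Omega(n^3)$.
\item $\bit(f_w)=\Omega(n^4)$.
\end{enumerate}
\end{thm}

This applies to non-random families as well, for instance to the Fibonacci words (Example \ref{exFib}).

\subsection{Signs of the coefficients}

Put
\begin{equation}\label{eqX}
X_1=\frac{y}{xz},\qquad X_2=\frac{z}{xy},\qquad X_3=\frac{x}{yz}.
\end{equation}
The quotient of $f_w$ by its top degree term is a polynomial in $X_1,X_2,X_3$. For a random reduced word, a whole corner of its array of coefficients contains no zero.

\begin{thm}[Part of Theorems \ref{thmSign} and \ref{thmRandom}]\label{thm3}
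There are $c,C>0$ such that a random reduced or cyclically reduced word $w$ of length $n$ has the following property with probability at least $1-Ce^{-cn}$. For all $m\in\BN^3$ with $m_1+m_2+m_3\le cn$, the coefficient of $X_1^{m_1}X_2^{m_2}X_3^{m_3}$ in this quotient is non-zero and has sign $(-1)^{m_1+m_2+m_3}$.
\end{thm}

\begin{remark}
We do not show that $\#f_w/n^3$ converges for random $w$, nor that almost every monomial allowed by the Newton polytope and by parity occurs. For thin words we only give an upper bound.
\end{remark}

\subsection{On the proofs}

In the variables $X_i$, the trace polynomial is the trace of a product of matrices which have rank one at $X=0$. Consequently it has no zero in a polydisc independent of $w$. We compute enough Taylor coefficients of its logarithm to see that, for thick words, the exponents which survive after division by the length span $\BR^3$. On a suitable torus the polynomial is then exponentially concentrated near a finite set. An inequality of Tur\'an forbids such concentration for sparse polynomials in one variable. We apply it three times, once in each coordinate direction.

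\subsection{Organization of the paper}

Section \ref{secPrelim} gives a criterion for a sequence of polynomials to be dense. In Section \ref{secCode} we define thickness and find the zero-free polydisc. The logarithm is studied in Section \ref{secLog}. Section \ref{secMain} contains the deterministic results, and Section \ref{secRandom} applies them to random words.

\section{Notation and analytic preliminaries}\label{secPrelim}

After recalling Tur\'an's inequality, we deduce from it a lower bound for the number of terms of polynomials in several variables.

\subsection{Notation and conventions}

The set $\BN$ includes $0$. For $m\in\BN^d$ let $|m|=\sum m_i$ and $X^m=\prod X_i^{m_i}$. The standard basis of $\BZ^d$ is $e_1,\dots,e_d$. The coefficient of $X^m$ in a power series $P$ is $P_m$, and $m$ is an {\bf exponent} of $P$ if $P_m\ne0$. The open polydisc of radius $\rho$ about $0$ is $D_\rho$. We write $r_+=\max(r,0)$.

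\subsection{Tur\'an's inequality}

\begin{theorem}[Tur\'an \cite{Tu}; see also \cite{Na}]\label{thmTuran}
For every closed arc $I\subset\BR/2\pi\BZ$ of positive length there is $C_I>1$ with the following property. If $p(\theta)=\sum_{m\in\BZ}p_me^{\sqrt{-1}\,m\theta}$ has at most $K$ non-zero coefficients, then
\[
\max|p|\le C_I^K\max_I|p|.
\]
\end{theorem}

The constant does not depend on which frequencies occur.

\subsection{A density criterion}

\begin{proposition}\label{rDense}
Consider a sequence of pairs $(P,L)$, where $P\in\BC[X_1,\dots,X_d]$ has degree at most $L$ and $L\to\infty$. Assume that $P(0)=1$, that $P$ has no zero in a fixed $D_\rho$, and that $L^{-1}\log P$ converges locally uniformly on $D_\rho$ to $\varphi$, where $\log P(0)=0$.

If the exponents of $\varphi$ span $\BR^d$, then there is $c>0$ such that, for large $L$, at least $cL^d$ coefficients of $P$ have modulus at least $e^{cL}$.
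\end{proposition}

\begin{proof}
{\bf (Step 1)} We choose a torus. Fix $\kappa\in\BR_{>0}^d$ with rationally independent entries. For $j=1,\dots,d$ let $\delta^j$ be the exponent of $\varphi$ which minimizes $\kappa\cdot\delta$ among those outside the span of $\delta^1,\dots,\delta^{j-1}$. Let $\nu^1,\dots,\nu^d$ be the dual basis. By construction, an exponent $\delta\ne\delta^j$ with $\nu^j\cdot\delta\ne0$ satisfies $\kappa\cdot\delta>\kappa\cdot\delta^j$.

For small $\tau>0$ let $H_\tau(\theta)$ be the value of $\operatorname{Re}\varphi$ at $X_i=\tau^{\kappa_i}e^{\sqrt{-1}\,\theta_i}$. Its derivative in the direction $\nu^j$ is
\[
-\tau^{\kappa\cdot\delta^j}\Big(\operatorname{Im}\big(\varphi_{\delta^j}e^{\sqrt{-1}\,\delta^j\cdot\theta}\big)+o(1)\Big)
\quad\text{as }\tau\to0,\text{ uniformly in }\theta.
\]
The set $E\subset(\BR/2\pi\BZ)^d$ on which these $d$ imaginary parts vanish is finite, because the $\delta^j$ are independent. For each $i$ choose a closed arc $I_i$ of positive length missing the $i$-th projection of $E$. The compact set $\Omega=\bigcup_i\{\theta\mid\theta_i\in I_i\}$ misses $E$, so for small $\tau$ it contains no critical point of $H_\tau$. Fix such a $\tau<1$.

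Let $h=\max H_\tau$. Then $h>\max_\Omega H_\tau$. Also $h>0$, since $H_\tau$ is non-constant with mean zero. The maximum $M$ of $|P|$ on our torus is $e^{(h+o(1))L}$. Hence there is $\gamma\in(0,h)$ such that, for large $L$,
\begin{equation}\label{eqSmall}
|P|\le e^{-\gamma L}M\quad\text{on }\Omega.
\end{equation}

{\bf (Step 2)} Put $\eta=\gamma/(d+1)$. Call $m$ {\bf $j$-large} if $|P_m|\tau^{\kappa\cdot m}\ge e^{-j\eta L}M$. Since $P$ has at most $(L+1)^d$ terms, a $1$-large exponent exists when $L$ is large.

Suppose $m$ is $j$-large, with $j\le d$. We claim that the line $m+\BZ e_j$ contains at least $c'L$ exponents which are $(j+1)$-large, where $c'>0$ is independent of $m$ and $L$. Consider
\[
p(\theta_j)=\sum_{m'\in m+\BZ e_j}P_{m'}\tau^{\kappa\cdot m'}e^{\sqrt{-1}\,m'_j\theta_j}.
\]
This is a Fourier coefficient of $P$ with respect to the other $d-1$ angles. By \eqref{eqSmall} we have $|p|\le e^{-\gamma L}M$ on $I_j$. Let $\bar p$ be the sum of the $(j+1)$-large terms of $p$, and let $K$ be their number. At most $L+1$ terms were discarded, and the term $m$ was kept. Therefore
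\[
\max_{I_j}|\bar p|\le(L+2)e^{-(j+1)\eta L}M,\qquad \max|\bar p|\ge e^{-j\eta L}M.
\]
Theorem \ref{thmTuran} gives $C_{I_j}^K\ge e^{\eta L}/(L+2)$, which proves the claim.

{\bf (Step 3)} Start from a $1$-large exponent and apply the claim for $j=1,\dots,d$ in turn. After stage $j$ we have at least $(c'L)^j$ exponents which are $(j+1)$-large and are distinguished by their first $j$ coordinates. The lines used at the next stage are therefore disjoint. Finally, a $(d+1)$-large exponent satisfies $|P_m|\ge e^{-\gamma L}M=e^{(h-\gamma+o(1))L}$, since $\tau<1$.
\end{proof}

\section{Codes and normalized trace polynomials}\label{secCode}

In this section we rewrite words in terms of three involutions. This is a classical device for pairs in $SL_2(\BC)$, see for example \cite{Go}. From now on $\{i,j,k\}=\{1,2,3\}$ whenever these letters denote indices of the involutions.

\subsection{The code and the thickness of a word}

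Identify $F_2$ with the even subgroup of $\langle r_1,r_2,r_3\mid r_1^2,r_2^2,r_3^2\rangle$ by
\[
a=r_1r_2,\qquad b=r_2r_3,\qquad ab=r_1r_3.
\]
Put $(x_1,x_2,x_3)=(y,z,x)$, so that the trace polynomial of $r_ir_j$ is $x_k$.

Let $w\ne1$ have cyclically reduced length $n$. It is conjugate in the larger group to a product $r_{i_1}\cdots r_{i_L}$ in which cyclically consecutive indices are distinct. The cyclic word $i_1\cdots i_L$ is the {\bf code} of $w$. To obtain it, replace $a,a^{-1},b,b^{-1}$ in the cyclically reduced word by $12,21,23,32$ and delete every $22$. In particular $L$ is even and $n\le L\le2n$.

\begin{definition}
Let $s_i$ be the number of cyclic occurrences of $jik$ and $kij$ in the code, and $u_i$ the number of cyclic occurrences of $jkjk$ and $kjkj$. The {\bf thickness} $\thk(w)$ is the least of the six numbers
\[
s_1+s_2+s_3+u_i,\qquad s_j+s_k+u_j+u_k\qquad(i=1,2,3).
\]
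\end{definition}

An occurrence of $b^2a^2$ in the cyclically reduced word gives an occurrence of $2312$ in the code, and an occurrence of $ab^{-1}$ gives one of $123$. Writing $[v]$ for the number of occurrences of $v$, we get
\begin{equation}\label{eqCounts}
\thk(w)\ge\min(s_1,s_3)\ge[b^2a^2],\qquad s_2\ge[ab^{-1}].
\end{equation}

\begin{example}\label{exFib}
The Fibonacci words are the iterates of $a$ under $a\mapsto ab$, $b\mapsto a$. The code of each is obtained from the preceding word by $a\mapsto13$, $b\mapsto12$. As $ab$ and $aa$ have positive frequencies, $s_1$ and $u_2$ are of order $n$. Each of the six sums contains $s_1$ or $u_2$, so the thickness is of order $n$.
\end{example}

\subsection{The normalized trace polynomial}

Near $X=0$ in $\BC^3$ there are traceless $2\times2$ matrices $N_1,N_2,N_3$, holomorphic in $X$, such that
\begin{equation}\label{eqCliff}
N_i^2=X_i,\qquad N_iN_j+N_jN_i=\tr(N_iN_j)=1.
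\end{equation}
Indeed, let $\lambda$ be the solution of $\lambda+X_1X_2/\lambda=1$ with $\lambda(0)=1$, and take
\[
N_1=\begin{pmatrix}0&1\\X_1&0\end{pmatrix},\quad
N_2=\begin{pmatrix}0&X_2/\lambda\\\lambda&0\end{pmatrix},\quad
N_3=\begin{pmatrix}\alpha&\beta\\\beta'&-\alpha\end{pmatrix}.
\]
Here $\beta,\beta'$ solve the linear system $\beta'+X_1\beta=\lambda\beta+X_2\beta'/\lambda=1$, and $\alpha$ is a square root of $X_3-\beta\beta'$, which equals $-1$ at the origin. Note that $N_1$ and $N_2$ do not depend on $X_3$.

Define the {\bf normalized trace polynomial} by
\[
F_w(X)=\tr(N_{i_1}\cdots N_{i_L}).
\]
If $X_i=t_i^2\ne0$, then $r_i\mapsto N_i/t_i$ is a representation which maps $F_2$ into $SL_2(\BC)$, with $x_k=1/(t_it_j)$. Hence
\begin{equation}\label{eqFf}
F_w(t_1^2,t_2^2,t_3^2)=t_{i_1}\cdots t_{i_L}\;f_w\big|_{x_k=1/(t_it_j)}.
\end{equation}
The right hand side is a Laurent polynomial and the left hand side is holomorphic at $0$. So $F_w$ is a polynomial of degree at most $L/2$. The substitution is injective on monomials, so \emph{$F_w$ and $f_w$ have the same list of non-zero coefficients}. It also gives $X_i=x_i/(x_jx_k)$, which is \eqref{eqX}.

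Identity \eqref{eqFf} holds for any traceless matrices satisfying \eqref{eqCliff}. Thus permuting the letters of the code permutes the variables of $F_w$.

\subsection{A zero-free polydisc}

The next lemma is an instance of the usual invariant cone argument.

\begin{lemma}\label{rZeroFree}
There are $\rho,C>0$, independent of $w$, such that $F_w$ has no zero in $D_\rho$ and
\[
\|N_{i_{p+1}}N_{i_{p+2}}\cdots N_{i_{p+L-1}}\|\le C\,|F_w|\quad\text{on } D_\rho,\text{ for all } p\in\BZ/L.
\]
\end{lemma}

\begin{proof}
The matrix $N_i(0)$ is nilpotent and non-zero. Let $v_i$ span its image, which is also its kernel. The $v_i$ are pairwise independent because $\tr(N_iN_j)=1$. Write $N_{i_p}$ as a matrix from the basis $(v_{i_{p+1}},v_{i_p})$ to the basis $(v_{i_p},v_{i_{p-1}})$. At $X=0$ it is a non-zero multiple of $\operatorname{diag}(1,0)$. Divide by this constant and call the result $T_p$. Only finitely many functions $T_p$ arise, so there is $\rho$ such that on $D_\rho$ every entry of every $T_p-\operatorname{diag}(1,0)$ has modulus at most $0.1$.

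Such a matrix sends a column $(\xi,\zeta)$ with $|\zeta|\le|\xi|$ to a column $(\xi',\zeta')$ with $|\xi'|\ge0.8|\xi|$ and $|\zeta'|\le0.2|\xi|$. The same is true for rows. Hence every non-empty product $M$ of such matrices has $M_{11}\ne0$ and $|M_{12}|,|M_{21}|\le|M_{11}|$.

We also have $|M_{22}|\le|M_{11}|/4$. This is clear for one factor. If $M=TM'$ and it holds for $M'$, then $|M_{22}|\le0.2|M'_{11}|$ and $|M_{11}|\ge0.8|M'_{11}|$. It follows that
\[
|\tr M|\ge0.6\,|M'_{11}|>0,
\]
and that $M'_{11}$ is an entry of $M'$ of largest modulus. Apply this to $M=T_pT_{p+1}\cdots T_{p+L-1}$.
\end{proof}

Shrink $\rho$ so that the derivatives of the $N_i$ are bounded on $D_\rho$, and let
\[
\Phi=\log\big(F_w/F_w(0)\big),\qquad \Phi(0)=0.
\]
By the product rule and Lemma \ref{rZeroFree}, each first derivative of $\Phi$ is a sum of $L$ uniformly bounded terms. Therefore
\begin{equation}\label{eqPhi}
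|\Phi|\le CL\quad\text{on } D_\rho,
\end{equation}
with an absolute constant $C$.

\section{Taylor coefficients of the logarithm}\label{secLog}

We now calculate $\Phi$ on the plane $X_3=0$, together with the lowest terms of its normal derivative. What matters is that the contributions of different parts of the word have the same sign.

\subsection{Statement}

The occurrences of the letter $3$ cut the code into non-empty alternating words in $1$ and $2$, which we call {\bf segments}. The {\bf type} of an occurrence of $3$ with equal neighbors is $(m_1,m_2)$, where $m_1,m_2$ are the numbers of $1$'s and $2$'s in the shorter of the two adjacent segments. If these have the same length, they are reverses of each other, so the type is well defined.

\begin{proposition}\label{rTaylor}
Assume $L\ge4$.

(a) One has $F_w(0)=\pm1$, $\ \Phi_{e_i}=-s_i/2$, and $\Phi_{e_j+e_k}\le-u_i/2$.

(b) Suppose that $3$ occurs at least twice in the code. Then
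\[
\frac{\partial\Phi}{\partial X_3}(X_1,X_2,0)=\sum_{p:\ i_p=3}h_p(X_1,X_2),
\]
where the $h_p$ are holomorphic and bounded by an absolute constant for $|X_1|,|X_2|<\rho$. If the occurrence $p$ has equal neighbors and type $(m_1,m_2)$, then
\[
h_p=q_p\,(-X_1)^{m_1}(-X_2)^{m_2}+\text{terms of higher total degree},\qquad q_p\in\{\tfrac12,1\}.
\]
\end{proposition}

Each $X_i$ has degree $-1$ in $x,y,z$. So the constant term of $F_w$ corresponds to the top degree term of $f_w$, and $F_w(0)=\pm1$ is the leading coefficient found in \cite{Ka}.

\subsection{Proof of Proposition \ref{rTaylor}(a)}

By symmetry it is enough to treat $\Phi_{e_1}$ and $\Phi_{e_1+e_2}$. Set $X_3=0$. Let $Q=N_1N_2$ and $Y=X_1X_2$, so that $Q^2=Q-Y$. Define $c_0=0$, $c_1=1$, and $c_{l+1}=c_l-Yc_{l-1}$. For $l\ge1$,
\[
Q^l=c_lQ-Yc_{l-1},\qquad c_l=1-(l-2)_+Y+O(Y^2).
\]
If $3$ does not occur, then $F_w=\tr Q^{L/2}=1-\frac L2Y+O(Y^2)$, while $s_1=0$ and $u_3=L$. This proves (a) in that case.

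Assume that $3$ occurs. Put $g(M)=\tr(N_3M)$, and identify a segment with the corresponding product of matrices. Since $N_3$ has rank one, $N_3MN_3=g(M)N_3$. Hence
\begin{equation}\label{eqProd}
F_w(X_1,X_2,0)=\prod_{\text{segments }S}g(S).
\end{equation}
Let $\omega=g(N_1N_2)=-g(N_2N_1)$. From \eqref{eqCliff} we have $N_iN_jN_i=N_i-X_iN_j$, and so
\[
-\omega^2=g(N_1N_2N_3N_2N_1)=1-X_1-X_2.
\]
The segments beginning with $1$ have the values
\begin{equation}\label{eqSeg}
g(Q^l)=\omega\,c_l\quad(l\ge1),\qquad g(Q^lN_1)=c_{l+1}-X_1c_l\quad(l\ge0).
\end{equation}
For those beginning with $2$, exchange $X_1$ and $X_2$ and replace $\omega$ by $-\omega$. All these values have modulus $1$ at the origin, so the integer $F_w(0)$ is $\pm1$.

Now take logarithms in \eqref{eqSeg}. A segment of length at least $2$ contributes $-1/2$ to $\Phi_{e_1}$ for each of its ends equal to $1$, and a segment of length $1$ contributes nothing. These ends are exactly what $s_1$ counts.

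The contribution to $\Phi_{e_1+e_2}$ is $-\frac12-(l-2)_+$ for a segment of length $2l$, and $-(l-1)_+$ for a segment of length $2l+1$. In both cases it is at most $-\frac12(|S|-3)_+$. Since $u_3=\sum_S(|S|-3)_+$, this proves (a). \qed

\subsection{Proof of Proposition \ref{rTaylor}(b)}

Let $Z=\partial N_3/\partial X_3$ at $X_3=0$. Differentiating \eqref{eqCliff} shows that $Z$ anticommutes with $N_1$ and $N_2$, and that $g(Z)=1$. Define $h_p$ by replacing the $p$-th factor in $F_w$ by $Z$ and dividing by $F_w$. The formula for the derivative is the product rule, and the bound follows from Lemma \ref{rZeroFree}.

Let $S$ and $T$ be the segments before and after $p$. As in \eqref{eqProd},
\[
h_p=\frac{g(SZT)}{g(S)g(T)}.
\]
Reversing a product of $l$ traceless $2\times2$ matrices multiplies its trace by $(-1)^l$, as one sees by taking adjugates. So $h_p$ is unchanged if $SZT$ is reversed, and we may assume $|S|\le|T|$.

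Suppose $S$ ends and $T$ begins with the same letter $i$. Then $T$ is the reverse of $S$ followed by a possibly empty word $T'$. Since $N_1ZN_1=-X_1Z$ and $N_2ZN_2=-X_2Z$,
\[
SZT=(-X_1)^{m_1}(-X_2)^{m_2}\,ZT'.
\]
It remains to evaluate $q_p=g(ZT')/(g(S)g(T))$ at $X=0$.

Put $\epsilon_1=1$ and $\epsilon_2=-1$. At $X=0$ we have $\omega^2=-1$. By \eqref{eqSeg}, $g$ equals $1$ on segments of odd length, and $\epsilon_j\omega$ on segments of even length beginning with $j$. If $T'$ is empty, then $g(S)g(T)=1$ and $q_p=1$.

Assume $T'$ is not empty. The traceless matrices anticommuting with $N_1$ and $N_2$ form a line, so $Z=(N_1N_2-N_2N_1)/(2\omega)$. At $X=0$ this gives $ZN_j=\epsilon_jN_j/(2\omega)$ for $j=1,2$. There are two cases.

$\bullet$ $|S|$ is even. Then $T'$ begins with $i$, $g(T')=g(T)$, and $g(S)=-\epsilon_i\omega$. Hence $q_p=-1/(2\omega^2)=1/2$.

$\bullet$ $|S|$ is odd. Then $T'$ begins with the other letter, $g(S)=1$, and $g(T')/g(T)=-\epsilon_i\omega$ for either parity of $|T|$. Hence $q_p=(-\epsilon_i/2\omega)(-\epsilon_i\omega)=1/2$. \qed

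\section{The size of a trace polynomial}\label{secMain}

Here we prove a refinement of Theorem \ref{thm2} and the deterministic form of Theorem \ref{thm3}. Throughout, $w\ne1$ has cyclically reduced length $n$ and code of length $L$.

\subsection{Main results}

\begin{theorem}\label{thmMain}
(a) There is an absolute constant $C$ such that both $\#f_w$ and the volume of the Newton polytope of $f_w$ are at most $Cn^2(\thk(w)+1)$. The coefficients of $f_w$ have modulus at most $C^n$.

(b) For every $\ve>0$ there are $c>0$ and $n_0$ such that, if $n\ge n_0$ and $\thk(w)\ge\ve n$, then at least $cn^3$ coefficients of $f_w$ have modulus at least $e^{cn}$.
\end{theorem}

\begin{theorem}\label{thmSign}
There is an absolute constant $c>0$ with the following property. Suppose $s_1,s_2,s_3\ge\ve L$ with $\ve>0$, and let $G(X)=F_w(-X)/F_w(0)$. Then $G_m\ge2^{|m|}$ for all $m\in\BN^3$ with $|m|\le c\,\ve^2L$.
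\end{theorem}

These are proved in Subsections \ref{ssUpper}--\ref{ssSign}. We first deduce Theorem \ref{thm2}.

\begin{proof}[Proof of Theorem \ref{thm2}]
By Theorem \ref{thmMain}(a), each of (2), (3), (4) implies (1). By Theorem \ref{thmMain}(b), (1) implies (3) and (4). Finally, (3) implies (2), because the number of lattice points in a convex subset of $\BR^3$ of diameter $O(n)$ is at most its volume plus $O(n^2)$.
\end{proof}

\subsection{Proof of Theorem \ref{thmMain}(a)}\label{ssUpper}

By the Cayley--Hamilton identity, the $\BZ[x,y,z]$-span of $1,A,B,AB$, for a generic pair $A,B\in SL_2$, is an algebra containing $A^{-1}$ and $B^{-1}$. Thus every $v\in F_2$ has four polynomial {\bf coordinates}, and they multiply according to a fixed table. It follows that the coordinates and the trace of a word of length $n$ have degree $O(n)$ and coefficient sum $e^{O(n)}$ in absolute value.

Let $\ell$ be one of the following linear functions of the exponent of a monomial: the degree in $x_i$, or the degree in $x_j$ minus the degree in $x_k$. Let $|v|_\ell$ be the maximum of $|\ell|$ over the monomials in the coordinates of $v$. Then $|vv'|_\ell\le|v|_\ell+|v'|_\ell+O(1)$. If $\ell$ vanishes on all monomials of $f_v$, then $|v^l|_\ell\le|v|_\ell$ for all $l\ge0$, since $v^l$ is a combination of $1$ and $v$ with coefficients in $\BZ[f_v]$.

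Choose one of the six sums which equals $\thk(w)$. Cut the word $i_1\cdots i_L$ after the first letter of each occurrence counted by this sum. We get at most $\thk(w)+1$ pieces, none containing a counted subword. Consider a piece of length at least $4$.

$\bullet$ The sum is $s_1+s_2+s_3+u_i$. The piece alternates between two letters, one of which is $i$. So it has period $ij$ or $ik$. The traces of these periods are $x_k$ and $x_j$. Let $\ell$ be the degree in $x_i$.

$\bullet$ The sum is $s_j+s_k+u_j+u_k$. Every interior $j$ or $k$ has equal neighbors. If $j$ and $k$ are adjacent somewhere, the piece therefore has period $jk$. Otherwise every second letter is $i$, and the remaining letters alternate between $j$ and $k$, so the period is $ijik$. The traces of these periods are $x_i$ and $x_jx_k-x_i$. Let $\ell$ be the degree in $x_j$ minus the degree in $x_k$.

In both cases $\ell$ vanishes on the monomials of the traces of the periods. Grouping the letters in consecutive pairs, we write $r_{i_1}\cdots r_{i_L}$ as a product of $O(\thk(w)+1)$ elements of $F_2$. Each is a product of two involutions or a power of a rotation of a period. Hence $|\ell|=O(\thk(w)+1)$ on the exponents of $f_w$. These exponents lie in a cube of side $O(n)$, and both bounds follow. \qed

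\subsection{Limits of thick words}

\begin{lemma}\label{rSpan}
Let $w$ run through a sequence with $L\to\infty$ and $\thk(w)\ge\ve L$ for a fixed $\ve>0$. If $\Phi/L$ converges to $\varphi$ locally uniformly on $D_\rho$, then the exponents of $\varphi$ span $\BR^3$.
\end{lemma}

\begin{proof}
After passing to a subsequence, $s_i/L$ and $u_i/L$ have limits $\bar s_i$ and $\bar u_i$. Suppose $\nu\in\BR^3\setminus\{0\}$ is orthogonal to all exponents of $\varphi$. By Proposition \ref{rTaylor}(a),
\begin{equation}\label{eqNu}
\bar s_i\,\nu_i=0,\qquad \bar u_i\,(\nu_j+\nu_k)=0\qquad(i=1,2,3).
\end{equation}

{\bf (Step 1)} If all $\bar s_i$ vanish, then all $\bar u_i$ are positive by thickness, and \eqref{eqNu} gives $\nu=0$. So we may assume $\bar s_1>0$ and $\nu_1=0$.

If $\nu_2+\nu_3=0$, then $\nu_2$ and $\nu_3$ are both non-zero. By \eqref{eqNu} we get $\bar s_2=\bar s_3=\bar u_2=\bar u_3=0$, contrary to thickness. Hence $\nu_2+\nu_3\ne0$, and by symmetry we may assume $\nu_3\ne0$. Then \eqref{eqNu} gives
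\[
\bar s_3=\bar u_1=\bar u_2=0.
\]

{\bf (Step 2)} Call an occurrence of $3$ {\bf regular} if its neighbors are equal and both adjacent segments have length at least $2$. At most $s_3+2(u_1+u_2)=o(L)$ occurrences are not regular. The total number of occurrences is at least $s_1/2$, and at most $L/l$ of them have type $(m_1,m_2)$ with $m_1+m_2\ge l$.

Pass to a further subsequence along which, for each type, the number of regular occurrences of that type divided by $L$ converges. By the previous paragraph some of these densities are positive. Choose a type $(m_1,m_2)$ of positive density with $m_1+m_2$ minimal.

Consider the coefficient of $X_1^{m_1}X_2^{m_2}$ in $\sum_ph_p$, using Proposition \ref{rTaylor}(b). The occurrences which are not regular, or whose type has a smaller sum, are $o(L)$ in number. Each contributes $O(1)$, by Cauchy's estimate. The regular occurrences of type $(m_1,m_2)$ contribute numbers of the same sign and of modulus at least $1/2$. All others contribute $0$. Thus $(m_1,m_2,1)$ is an exponent of $\varphi$, and
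\[
m_2\nu_2+\nu_3=0.
\]

{\bf (Step 3)} Since $\nu_3\ne0$ and $\nu_2+\nu_3\ne0$, we conclude that $m_2\ge2$ and $\nu_2\ne0$. The latter implies $\bar s_2=\bar u_3=0$, by \eqref{eqNu}. A segment containing two $2$'s is either $212$, and contributes to $s_2$, or has length at least $4$, and contributes to $u_3$. So there are only $o(L)$ such segments. This contradicts the positive density of the type $(m_1,m_2)$.
\end{proof}

\subsection{Proof of Theorem \ref{thmMain}(b)}

Suppose the statement fails for some $\ve$. Then for each integer $l\ge1$ there is a word with $n\ge l$ and $\thk(w)\ge\ve n\ge\ve L/2$, such that fewer than $n^3/l$ coefficients of $f_w$ have modulus at least $e^{n/l}$.

By \eqref{eqPhi} and Montel's theorem, $\Phi/L$ converges along a subsequence. By Lemma \ref{rSpan}, the exponents of the limit span $\BR^3$. Proposition \ref{rDense} now applies to $P=F_w/F_w(0)$, which has the same coefficients as $f_w$ up to sign. As $L\ge n$, its conclusion contradicts the choice of the words. \qed

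\subsection{Proof of Theorem \ref{thmSign}}\label{ssSign}

The hypothesis forces $L\ge4$ and $\ve\le1$. Let $\Psi(X)=\Phi(-X)$, so that $G=e^\Psi$. By Proposition \ref{rTaylor}(a), $\Psi_{e_i}\ge\ve L/2$. By \eqref{eqPhi} and Cauchy's estimates there is an absolute $K\ge1$ with
\[
\sum_{|\delta|=l}|\Psi_\delta|\le LK^l\qquad(l\ge1).
\]
Applying $\sum_iX_i\,\partial/\partial X_i$ to $G=e^\Psi$, we get
\begin{equation}\label{eqEuler}
|m|\,G_m=\sum_{\delta\ne0}|\delta|\,\Psi_\delta\,G_{m-\delta},
\end{equation}
where $G_{m'}=0$ for $m'\notin\BN^3$.

Put $\sigma=\ve/(16K^2)$ and $\mu_m=\max_iG_{m-e_i}$. We show by induction on $|m|$ that
\begin{equation}\label{eqInd}
G_m\ge\mu_m/\sigma>0\qquad\text{for }1\le|m|\le\sigma\ve L/4.
\end{equation}
Since $G_0=1$, the induction hypothesis gives $\mu_m>0$, and $0\le G_{m-\delta}\le\sigma^{|\delta|-1}\mu_m$ for all $\delta\ne0$. As $K\sigma\le1/4$, we have
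\[
\sum_{l\ge2}lK^l\sigma^{l-1}\le4K^2\sigma=\ve/4.
\]
Separating the terms with $|\delta|=1$ in \eqref{eqEuler}, we obtain
\[
|m|\,G_m\ge\Big(\frac{\ve L}2-\frac{\ve L}4\Big)\mu_m=\frac{\ve L}4\,\mu_m .
\]
This proves \eqref{eqInd}. Hence $G_m\ge\sigma^{-|m|}\ge2^{|m|}$ in this range, and the theorem holds with $c=1/(64K^2)$. \qed

\section{Random words and complexity}\label{secRandom}

It remains to check that random words satisfy the hypotheses of Section \ref{secMain}. We end with the matching upper bound for the running time.

\subsection{Random words are thick}

\begin{theorem}\label{thmRandom}
In each of the three models there are $c,C>0$ such that, with probability at least $1-Ce^{-cn}$, a random word $w$ of length $n$ has the following properties.

(a) At least $cn^3$ coefficients of $f_w$ have modulus at least $e^{cn}$.

(b) In the reduced and cyclically reduced models, $s_1,s_2,s_3\ge cn$.
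\end{theorem}

\begin{proof}
First consider the positive and reduced models, and generate $w$ letter by letter. Divide its middle third into blocks of five letters. Conditionally on all earlier letters, a block ends in $b^2a^2$ with probability at least a positive constant. So the number of such blocks dominates a binomial variable with mean of order $n$. By Chernoff's bound it is at least a fixed positive multiple of $n$, except with exponentially small probability. In the reduced model the same argument applies to $ab^{-1}$.

A positive word is already cyclically reduced. In the reduced model, cyclic reduction can reach the middle third only if the last $\lfloor n/3\rfloor$ letters spell the inverse of the first $\lfloor n/3\rfloor$. This has probability at most $3^{-\lfloor n/3\rfloor}$. Outside this event the cyclically reduced length is at least $n/3$, and the occurrences just found survive. Now (b) follows from \eqref{eqCounts}, and (a) from \eqref{eqCounts} and Theorem \ref{thmMain}(b). Small values of $n$ are absorbed in $C$.

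The cyclically reduced model is the reduced model conditioned on an event of probability at least $2/3$. Hence the same conclusions hold for it.
\end{proof}

Part (a) and Theorem \ref{thmMain}(a) give Theorem \ref{thm1}. Part (b) and Theorem \ref{thmSign} give Theorem \ref{thm3}.

\subsection{The cost of expanding a trace polynomial}

\begin{proposition}\label{rAlg}
On a multitape Turing machine, the expanded polynomial $f_w$ of a word of length $n$ can be computed in time $O(n^4\log n)$. In each of the three models, every algorithm which writes its coefficients in binary takes time $\Omega(n^4)$, except with exponentially small probability.
\end{proposition}

\begin{proof}
The lower bound is the size of the output, given by Theorem \ref{thm1}.

For the upper bound we use the standard combination of binary splitting and Kronecker substitution. Compute recursively the coordinates (Subsection \ref{ssUpper}) of the two halves of $w$. To combine them we need a bounded number of products of polynomials in three variables, of degree $O(n)$ and with coefficients of $O(n)$ bits. Kronecker substitution reduces each product to a product of integers with $O(n^4)$ bits. Integers with $l$ bits can be multiplied in time $O(l\log l)$ by \cite{HH}. The running time thus satisfies $T(n)\le2T(\lceil n/2\rceil)+O(n^4\log n)$, and $T(n)=O(n^4\log n)$.
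\end{proof}

\begin{thebibliography}{HH}

\bibitem[FK]{FK} R. Fricke and F. Klein, \emph{Vorlesungen \"uber die Theorie der automorphen Functionen}, Vol.~1, Teubner, Leipzig, 1897.

\bibitem[Go]{Go} W. M. Goldman, \emph{Trace coordinates on Fricke spaces of some simple hyperbolic surfaces}, Handbook of Teichm\"uller Theory, Vol.~II, Eur. Math. Soc., 2009, 611--684.

\bibitem[HH]{HH} D. Harvey and J. van der Hoeven, \emph{Integer multiplication in time $O(n\log n)$}, Ann. of Math. (2) \textbf{193} (2021), 563--617.

\bibitem[Ho]{Ho} R. D. Horowitz, \emph{Characters of free groups represented in the two-dimensional special linear group}, Comm. Pure Appl. Math. \textbf{25} (1972), 635--649.

\bibitem[Ka]{Ka} I. Kapovich, \emph{On quantitative aspects of trace polynomials}, arXiv:2605.25265 (2026).

\bibitem[Na]{Na} F. L. Nazarov, \emph{Local estimates for exponential polynomials and their applications to inequalities of the uncertainty principle type}, St. Petersburg Math. J. \textbf{5} (1994), 663--717.

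\bibitem[Tu]{Tu} P. Tur\'an, \emph{On a New Method of Analysis and Its Applications}, Wiley, New York, 1984.

\end{thebibliography}

\end{document}
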